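\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbf P}\newcommand{\bS}{\mathbf S}
\newcommand{\bB}{\mathbf B}\newcommand{\bY}{\mathbf Y}
\newcommand{\bW}{\mathbf W}\newcommand{\bM}{\mathbf M}
\newcommand{\bR}{\mathbf R}\newcommand{\PP}{\mathbb P}
\newcommand{\Oo}{\mathcal O}\newcommand{\Kk}{\mathcal K}
\newcommand{\Rr}{\mathcal R}\newcommand{\fa}{\mathfrak a}
\newcommand{\La}{\Lambda}\newcommand{\Om}{\Omega}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Res}{\mathrm{Res}}

\title[A criterion for the Cartan decomposition]
{A criterion for the Cartan decomposition of homogeneous spaces over
local fields}
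\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a non Archimedean local field
of any characteristic, $P$ a minimal parabolic subgroup and $H$ an
algebraic subgroup. We prove that $G/H$ has an analogue of the Cartan
decomposition if and only if $P\backslash G/H$ is finite. Finiteness
remains sufficient when $H$ is an arbitrary closed subgroup. For
symmetric spaces in characteristic other than $2$, including those over
$2$-adic fields, we obtain a more precise decomposition, whose compact
factor is a special maximal compact subgroup.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a non Archimedean local field of arbitrary characteristic,
with uniformizer $\varpi$. Algebraic groups and varieties are written in
boldface, and their sets of rational points in italics. Fix a connected
reductive $k$-group $\bG$, a maximal $k$-split torus $\bS$ and a minimal
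parabolic $k$-subgroup $\bP\supset\bS$. The values at $\varpi$ of the
cocharacters of $\bS$ form a lattice $\La$. Those which are dominant for
$\bP$ form a monoid $\La^+$. Given a closed subgroup $H$ of $G$, we say
that $G/H$ has a \emph{polar decomposition} if
\[
G=\Om\La FH
\]
for some compact set $\Om\subset G$ and some finite set $F\subset G$.
For a group acting on itself on both sides, this is a form of the Cartan
decomposition. Such decompositions are a starting point of harmonic
analysis on $G/H$. They have been obtained in two settings.

\begin{itemize}
\item[(i)] \emph{Symmetric spaces.} Delorme and S\'echerre \cite{DS}
treat fields of odd residue characteristic, and Benoist and Oh \cite{BO}
all fields of characteristic other than $2$. Both use the action of the
involution on the Bruhat--Tits building. (In \cite{DS} the subgroup $H$
is written on the left; one passes to our convention by taking inverses.)
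\item[(ii)] \emph{Spherical varieties in characteristic $0$.}
Sakellaridis and Venkatesh \cite{SV} treat split groups. Knop and Kr\"otz
\cite[\S13]{KK}, extending the real case \cite{KKSS}, treat all
homogeneous varieties on which $\bP$ has a dense orbit. These proofs use
the local structure theorem of \cite{BLV} and equivariant
compactifications.
\end{itemize}

In positive characteristic, a dense orbit of $\bP$ is not enough (see
\S\ref{counter}). In this article we determine the exact condition, over
every $k$. Call $H$ \emph{algebraic} if it is the image of $\bH(k)$ under
a homomorphism $\bH\to\bG$ of affine algebraic $k$-groups. This includes
the group of rational points of any $k$-subgroup of $\bG$. Unless
otherwise stated, \emph{double coset} means $(P,H)$-double coset. Our
main result is the following (see \S\ref{end}).

\begin{theo}\label{A}
For an algebraic subgroup $H$ of $G$, the following are equivalent:
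\begin{itemize}
\item[(i)] $G/H$ has a polar decomposition;
\item[(ii)] there are finitely many open double cosets, and their union
is dense in $G$;
\item[(iii)] there are finitely many double cosets.
\end{itemize}
\end{theo}

The existence part needs no algebraic structure on $H$, and has two more
precise forms (see Theorem \ref{exist} and Corollary \ref{chamber}).

\begin{theo}\label{B}
Let $H$ be any closed subgroup of $G$.
\begin{itemize}
\item[(a)] If $H$ satisfies {\rm(ii)}, then $G=\Om\La FH$ for some compact
$\Om$ and a suitable set $F$ of representatives of the open double
cosets.
\item[(b)] If $H$ satisfies {\rm(iii)} and $F$ is any set of
representatives of all the double cosets, then $G=\Om\La^+FH$ for some
compact $\Om$.
\end{itemize}
\end{theo}

To our knowledge, existence in positive characteristic was known in
general only for symmetric spaces in odd characteristic. The converse in
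Theorem \ref{A}, and the case of closed subgroups, appear to be new in
every characteristic.

Theorem \ref{B} is proved by induction on the rank. The local structure
theorem is replaced by a convexity argument, which produces approximate
slices for proper actions of unipotent groups (Proposition \ref{slice}).
For non algebraic $H$, and only then, we also use Pink's theorem on
compact subgroups \cite{Pink}.

For symmetric spaces we recover the decomposition of \cite{DS,BO} and
sharpen it as follows (see \S\ref{sym}). Let $K$ be the stabilizer of a
special point of the apartment of $\bS$ in the extended building.

\begin{theo}\label{C}
Suppose that $\operatorname{char}k\neq2$ and that $\bH$ is an open
subgroup of the fixed group of a $k$-involution of $\bG$. Then
$G=K\La^+FH$ for some finite set $F$.
\end{theo}

In odd residue characteristic, a decomposition of this kind, with the
centralizer of $\bS$ in place of $\La^+$, is found in \cite[\S3]{DS}. We
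do not know whether Theorem \ref{C} extends to all subgroups satisfying
(iii). Nor do we identify the smallest cone that can replace $\La$ in
Theorem \ref{B}(a); for algebraic subgroups in characteristic $0$, the
result of \cite{KK} is stated with the valuation cone.

Section 1 fixes notation and deals with inseparability. Section 2
constructs the slices, and Section 3 deduces Theorem \ref{B}. Sections 4
and 5 contain the two remaining implications of Theorem \ref{A}. Section 6
is devoted to symmetric spaces and to examples.

\section{Preliminaries}

All local fields below are non Archimedean.

\subsection{}\label{notation}
Write $|x|=q^{-\mathrm{val}(x)}$ on $k$. Let $\mathbf Z$ be the
centralizer of $\bS$, let $W$ be the Weyl group, write $P=ZN$, and let
$\bar N$ be opposite to $N$. The subgroup $G^+$ generated by $N$ and
$\bar N$ is normal, and $G=PG^+$.

Give $\fa=X_*(\bS)\otimes\mathbb R$ a rational $W$-invariant scalar
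product. Define $\nu:P\to\fa$ by
$\langle\chi,\nu(p)\rangle=\mathrm{val}\,\chi(p)$ for all $k$-characters
$\chi$ of $\bP$. We identify $\La$ with its image in $\fa$, and fix
$\delta$ such that every point of $\fa$ is within $\delta$ of $\La$. The
group $\La$ is central and cocompact in $Z$. The \emph{depth} $d(z)$ of
$z\in Z$ is the minimum of $\alpha(\nu(z))$ over the simple roots
$\alpha$. Thus $\La^+=\{a\in\La\mid d(a)\geq0\}$. We shall often use two
standard facts.
\begin{itemize}
\item For fixed $c$, the automorphisms $p\mapsto zpz^{-1}$ of $P$ with
$d(z)\geq c$ are equicontinuous at $1$, and they send any given compact
set into a fixed compact set.
\item As $d(z)\to\infty$, we have $z^{-1}\bar nz\to1$, uniformly for
$\bar n$ in a compact subset of $\bar N$.
\end{itemize}
By \cite[\S4.4]{BT} we have $G=KZ\bar N$, and $G=\Om_0\La^+\Om_0$ with
$\Om_0$ compact. Fix an open subgroup $J\subset K$ such that
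$J=(J\cap P)(J\cap\bar N)$.

\subsection{}\label{cosets}
Let $H$ be closed and $Q$ be a parabolic subgroup. By Baire's theorem, if
$QgH$ is open then the orbit map $Q\times H\to QgH$ is open; otherwise
$QgH$ is meagre. In particular (iii) implies (ii) in Theorem \ref{A}, for
any closed $H$.

When an affine algebraic $k$-group acts on a $k$-variety, the orbits of
its group of rational points are locally closed \cite[\S6]{BZ}. So an
algebraic subgroup $H$ is closed, and its double cosets are locally
closed.

For an affine algebraic $k$-group $\bH$, the Zariski closure $\bH^\natural$
of its points over the separable closure $k_s$ is a smooth $k$-subgroup
\cite[C.4.1]{CGP}. Hence any algebraic $H$ has a subgroup of finite index
which comes from a smooth connected group.

\subsection{}\label{weights}
By a \emph{representation} of $G$ we mean a continuous finite dimensional
representation $V$ over some local field $E$. Choose a norm on $V$. There
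is a decomposition $V=\bigoplus V_\lambda$, indexed by finitely many
rational linear forms $\lambda$ on $\fa$ called \emph{weights}, such that
each $V_\lambda$ is $\La$-stable and
\begin{equation}\label{norm}
\|av\|\asymp\max_\lambda q_E^{-\lambda(a)}\|v_\lambda\|,
\qquad a\in\La,\ v\in V,
\end{equation}
with uniform constants. To see this, sort the generalized eigenspaces of
$\La$ by the valuations of the eigenvalues. The result is defined over $E$
by the theory of Newton polygons. The estimate holds because finitely many
commuting matrices whose eigenvalues are units generate a bounded group.

The normalizer of $S$ permutes the $V_\lambda$ through $W$. From
\eqref{norm} we get:
\begin{equation}\label{raise}
\text{if } a^nga^{-n}\to1,\text{ then }\quad
(g-1)V_\lambda\subset\bigoplus_{\lambda'(a)>\lambda(a)}V_{\lambda'}.
\end{equation}

\subsection{}
In positive characteristic an orbit can be Zariski dense without being
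open, and open without being separable. We therefore enlarge the ring of
regular functions, by a device familiar from the model theory of
separably closed fields \cite{Delon}.

Let $\bY$ be a smooth, geometrically connected, affine $k$-variety with
$Y\neq\emptyset$. Every nonempty open subset of $Y$ is Zariski dense. If
$\operatorname{char}k=0$, set $\bY^{(m)}=\bY$ for all $m$. If
$\operatorname{char}k=p$, let $\bY^{(1)}$ be the Weil restriction of $\bY$
from $k$ to $k^p$, viewed over $k$ through the isomorphism $k^p\simeq k$.
In coordinates, it is obtained by substituting
\[
y=y_0^p+\varpi y_1^p+\dots+\varpi^{p-1}y_{p-1}^p .
\]
It is again smooth, geometrically connected and affine \cite[A.5]{CGP}.
The construction is functorial and commutes with products. The
substitution is a morphism $\bY^{(1)}\to\bY$ which is a homeomorphism on
$k$-points. Iterating, we get varieties $\bY^{(m)}$, all having $Y$ as
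their set of $k$-points.

The rings $k[\bY^{(m)}]$ form an increasing sequence of domains of
continuous functions $Y\to k$. Let $\Oo(Y)$ be their union and $\Kk(Y)$
its field of fractions. In characteristic $p$, every $f\in\Oo(Y)$ is
uniquely a sum $\sum_{i<p}\varpi^if_i^p$ with $f_i\in\Oo(Y)$. Thus
$\{\varpi\}$ is a $p$-basis of $\Kk(Y)$.

\begin{lemm}\label{open}
Let a smooth connected affine $k$-group $\bB$ act on $\bY$, and let
$y\in Y$. Suppose that no nonzero element of $\Oo(Y)$ vanishes on $By$.
\begin{itemize}
\item[(i)] The orbit $By$ is open in $Y$.
\item[(ii)] Let $\chi$ be a $k$-character of $\bB$ which is trivial on the
stabilizer of $y$ in $\bB(k_s)$. There is $\phi\in\Kk(Y)^\times$ such that
$\phi(b\,\cdot)=\chi(b)\phi$ for all $b\in B$.
\end{itemize}
\end{lemm}

\begin{proof}
By hypothesis, the orbit map $\psi$ embeds $\Kk(Y)$ in $\Kk(B)$. This
extension is separable by Mac Lane's criterion, since in characteristic
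$p$ a $p$-basis of the first field remains $p$-independent in the second.
So the finitely generated extension $\Kk(Y)\,k(\bB)$ of $\Kk(Y)$ has a
separating transcendence basis among the coordinate functions of $\bB$.
The minimal polynomials of the other coordinates involve only finitely
many coefficients. Hence $k(\bY^{(m)})\,k(\bB)$ is separably generated
over $k(\bY^{(m)})$ for large $m$.

This compositum is the function field of the Zariski closure $\bW$ of
$\{(b,by)\mid b\in B\}$ in $\bB\times\bY^{(m)}$. Therefore the projection
$\bW\to\bY^{(m)}$ is smooth on a dense open subset $\bW_0$, which has
rational points by construction. As $\bW\subset\bB\times_{\bY}\bY^{(m)}$,
the image of $W_0$ lies in $By$. It is open, and (i) follows.

Two $k_s$-points of $\bW_0$ in the same fibre have first coordinates which
differ by an element of the stabilizer of $y$. They give the same value to
$\chi$. The scheme $\bW_0\times_{\bY^{(m)}}\bW_0$ is smooth, so its
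$k_s$-points are schematically dense. By faithfully flat descent,
$\chi=\psi^*\phi$ for a rational function $\phi$ on $\bY^{(m)}$. Then
$\psi^*(\phi(b\,\cdot)-\chi(b)\phi)=0$, and $\psi^*$ is injective.
\end{proof}

\section{Existence of slices}

\subsection{}
Let $\tau\in\La^+$. Let $U$ be a locally compact group with an action of
$\La$. Assume that $U$ has a finite series of closed normal $\La$-stable
subgroups whose successive quotients are finite dimensional $k$-vector
spaces, on each of which $\La$ acts through a single root $\gamma$ with
$\gamma(\tau)>0$. The unipotent radical of the parabolic subgroup attached
to $\tau$ has such a series: order its root groups by height.

Let $\La\ltimes U$ act continuously on a locally compact Hausdorff space
$Y$. Consider the following conditions.
\begin{itemize}
\item[\bf S1] The action of $U$ is proper.
\item[\bf S2] For every compact $C$, the set $\bigcup_{n\geq0}\tau^nC$ is
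relatively compact.
\item[\bf S3] For every compact $C$ and $r>0$ there is a compact $C'$ with
the following property. If $y\in Y$ and $a,b,c\in\La$ are such that
$ay,by\in C$ and $c$ is within $r$ of the segment $[a,b]$, then
$cy\in C'$.
\end{itemize}

\begin{prop}\label{slice}
Assume {\bf S1}, {\bf S2} and {\bf S3}. For every compact $C\subset Y$
there is a compact $C'\subset Y$ such that each $U$-orbit contains a point
$y_0$ satisfying
\[
aUy_0\cap C\neq\emptyset\ \Longrightarrow\ ay_0\in C',\qquad a\in\La.
\]
\end{prop}

\begin{proof}
First let $U$ be a vector space on which $\La$ acts through $\gamma$. Put
$\ell(u)=\log_q\|u\|$ for a sup norm, so that
$\ell(aua^{-1})=\ell(u)-\gamma(a)$. All the compact sets and constants
below depend only on $C$. We claim that there is $R$ such that, for
$y\in Y$, $w\in U$ and $a,b\in\La$,
\begin{equation}\label{claim}
ay\in C,\quad bwy\in C\quad\Longrightarrow\quad
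\ell(w)\leq\max(\gamma(a),\gamma(b))+R.
\end{equation}
We may suppose that $\ell(w)>\max(\gamma(a),\gamma(b))$. Define real
numbers $s,t>0$ by $\gamma(a+s\tau)=\gamma(b+t\tau)=\ell(w)$, and put
$a'=a+\lceil s\rceil\tau$ and $b'=b+\lceil t\rceil\tau$. By {\bf S2}, the
points $a'y$ and $b'wy$ lie in a fixed compact set. The conjugates of $w$
by $a'$ and $b'$ lie in the unit ball, so $a'wy$ and $b'y$ also lie in a
fixed compact set.

The segments $[a,b+t\tau]$ and $[b,a+s\tau]$ meet at the point
\[
m=\frac{ta+sb+st\tau}{s+t},\qquad\text{for which}\qquad
\ell(w)-\gamma(m)=\frac{st}{s+t}\,\gamma(\tau).
\]
Choose $c\in\La$ within $\delta$ of $m$. Apply {\bf S3} to $y$ and
$[a,b']$, and to $wy$ and $[b,a']$. We find that $cy$ and $cwy$ lie in a
fixed compact set. By {\bf S1}, $\ell(w)-\gamma(c)$ is bounded above. Hence
$st/(s+t)$ is bounded, and so is $\min(s,t)$. This is \eqref{claim}.

Now fix $y$. To each pair $(a,u)$ with $auy\in C$, attach the ball
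\[
\{u'\in U\mid\ell(u'-u)\leq\gamma(a)+R\}.
\]
By \eqref{claim}, any two of these balls meet. Being ultrametric and
compact, they all contain a common point $u_0$. For each such pair,
$au_0y$ is the image of $auy\in C$ by an element of $U$ of norm at most
$q^R$. So $y_0=u_0y$ has the required property.

In general we argue by induction on the length of the series. Let $U'$ be
its smallest nontrivial term. The space $\bar Y=U'\backslash Y$ is locally
compact and Hausdorff, and each of its compact subsets is the image of a
compact subset of $Y$. The action of $\La\ltimes(U/U')$ on it clearly
satisfies {\bf S1} and {\bf S2}. It also satisfies {\bf S3}. Indeed, if
$a\bar y$ and $b\bar y$ lie in a given compact set, the first case provides
a lift $y$ of $\bar y$ with $ay$ and $by$ in a fixed compact set, and
{\bf S3} applies to $y$.

Apply the induction hypothesis to the image of $C$. We get a compact set
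$\bar C'$, and a point $\bar y_0$ in the given orbit. Let $C_1\subset Y$ be
a compact set with image $\bar C'$. Apply the first case to $U'$, to $C_1$
and to the $U'$-orbit $\bar y_0$. This gives $C'$ and $y_0$. If $aUy_0$
meets $C$, then $aU'y_0$ meets $C_1$, hence $ay_0\in C'$.
\end{proof}

\subsection{}
The spaces to which we apply this result come from representations.

\begin{prop}\label{proj}
Suppose that, in some representation of $G$, the subgroup $H$ stabilizes
a line which is not stable under $G^+$. Then there exist:
\begin{itemize}
\item a proper parabolic subgroup $Q=LU\supset P$, attached to some
$\tau\in\La^+$;
\item a representation $V$ and an $H$-fixed point $x\in\PP(V)$;
\item a $Q$-stable open subset $Y$ of $\PP(V)$, whose $G$-translates cover
$\PP(V)$, and on which $\La\ltimes U$ satisfies {\bf S1}, {\bf S2} and
{\bf S3}.
\end{itemize}
\end{prop}

\begin{proof}
Let $v\in V$ span the given line. Grouping the weights by their
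restriction to $\fa^W$ decomposes $V$ into $G$-stable summands, since
$\La\cap\fa^W$ is central. Some component of $v$ is not fixed by $G^+$, and
it spans an $H$-stable line. Replace $v$ by this component, and $V$ by the
subrepresentation that it generates. All weights now agree on $\fa^W$.
There are at least two of them, since otherwise $G^+$ would act trivially
by \eqref{raise}.

Choose a weight $\chi$ of maximal length. It is not fixed by $W$, and we
may take it anti-dominant. Identify $\fa$ with its dual, and let
$\tau\in\La^+$ be a positive multiple of $-\chi$. Then
\begin{equation}\label{gap}
\lambda(\tau)>\chi(\tau)\quad\text{for all weights }\lambda\neq\chi .
\end{equation}
Let $Q=LU$ be attached to $\tau$, and $\bar Q=L\bar U$ be opposite to it.
By \eqref{gap}, the projection $\pi:V\to V_\chi$ commutes with $L$. By
\eqref{raise}, $\pi u=\pi$ for $u\in U$, and $\bar U$ fixes $V_\chi$
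pointwise.

Divide $V$ by the largest subrepresentation contained in $\ker\pi$. This
does not change $V_\chi$, and the image of the generator $v$ is nonzero.
Set $x=[v]$ and $Y=\{[w]\mid\pi(w)\neq0\}$. The set $Y$ is open and
$Q$-stable, and its translates now cover $\PP(V)$.

The function $\beta([w])=\log_{q_E}(\|w\|/\|\pi w\|)$ has compact sublevel
sets on $Y$. By \eqref{norm},
\[
\beta(a[w])=\max_\lambda\Big(\log_{q_E}\frac{\|w_\lambda\|}{\|w_\chi\|}
+(\chi-\lambda)(a)\Big)+O(1)
\]
uniformly. The maximum is a convex function of $a$, with a uniform
Lipschitz constant. This gives {\bf S3}. Together with \eqref{gap} it gives
{\bf S2}, and shows that $\tau^nC$ accumulates only in $\PP(V_\chi)$ as
$n\to\infty$, for any compact $C\subset Y$.

If {\bf S1} fails, there are $u_n\to\infty$ in $U$ and points $y_n$ such
that $y_n$ and $u_ny_n$ stay in a compact subset of $Y$. Fix a compact open
subgroup $U_0$ of $U$. Let $s_n\geq0$ be the least integer such that
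$u_n'=\tau^{s_n}u_n\tau^{-s_n}$ is in $U_0$. Then $s_n\to\infty$, and
$u'_n\notin\tau U_0\tau^{-1}$ for large $n$. Along a subsequence, $u'_n$
tends to some $u\neq1$, while $\tau^{s_n}y_n$ and $u'_n\tau^{s_n}y_n$ tend
to points of $\PP(V_\chi)$. Thus $uV_\chi\cap V_\chi\neq0$. By the Bruhat
decomposition, $u\in\bar Qn\bar Q$ with $n$ in the normalizer of $S$.
Since $\bar Q$ stabilizes $V_\chi$, the element $n$ fixes $\chi$, so
$n\in L$. Then $u\in\bar Q\cap U=\{1\}$, a contradiction.
\end{proof}

\section{Decomposition of $G/H$}

\subsection{}
We first show that Proposition \ref{proj} applies unless all double cosets
are open. For non algebraic $H$ we need two published results. Let $\bG_i$,
$i\in I$, be finitely many absolutely simple adjoint groups over local
fields $k_i$, and write $G_i=\bG_i(k_i)$.

\smallskip
\emph{Tits} \cite{Tits}. If $\bG_i$ is isotropic, every nontrivial subgroup
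of $G_i$ normalized by $G_i^+$ contains $G_i^+$. In particular $G_i^+$ is
perfect.

\smallskip
\emph{Pink} \cite[Theorem 0.2]{Pink}. Let $\Gamma\subset\prod G_i$ be a
compact subgroup whose projection to each $\bG_i$ is Zariski dense. Then
there are a partition $I=\coprod I_j$, local fields $E_j$ embedded as
closed subfields of finite degree in the $k_i$ for $i\in I_j$, connected
semisimple $E_j$-groups $\bM_j$, and $E_j$-homomorphisms
\[
\bM_j\longrightarrow\bR_j=\prod_{i\in I_j}\Res_{k_i/E_j}\bG_i ,
\]
such that the closure of $[\Gamma,\Gamma]$ is the image of an open subgroup
of $\prod_j\bM_j(E_j)$.

\begin{prop}\label{line}
Let $H$ be a closed subgroup which has both an open and a non open double
coset. Then, in some representation of $G$, it stabilizes a line which is
not stable under $G^+$.
\end{prop}

\begin{proof}
Suppose not. By Chevalley's theorem, every algebraic subgroup of $\GL_n$ is
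the stabilizer of a line. Hence:
\begin{itemize}
\item[$(*)$] for every representation $\rho$ of $G$, the Zariski closure of
$\rho(H)$ contains $\rho(G^+)$.
\end{itemize}
We show that all double cosets are open.

Assume first that $H$ is algebraic. Let $H_0$ be a subgroup of finite index
coming from a smooth connected group. If $PgH$ is not open, neither is
$PgH_0$. By Lemma \ref{open}, a nonzero element of $\Oo(G)$ vanishes on
$PgH_0$, and a product $f\neq0$ of finitely many of its translates vanishes
on $PgH$. Say $f\in k[\bG^{(m)}]$. Applying $(*)$ to a faithful
representation of $\bG^{(m)}$, we see that $f$ vanishes on $PgG^+=G$. This
is absurd.

In general, let $\Res_{k_i/k}\bG_i$ be the isotropic simple factors of the
adjoint group of $\bG$, and put $G'=\prod G_i$. The map $G\to G'$ sends
$G^+$ onto $G'^+=\prod G_i^+$, and identifies $P\backslash G$ with a product
of flag manifolds $P_i\backslash G_i$. Let $\Gamma\subset G'$ be the image
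of a compact open subgroup of $H$. It has an open orbit on $P\backslash G$,
so its projection to each $G_i$ is infinite.

Let $\rho$ be a representation of $G'$, and $\mathbf D$ the neutral
component of the Zariski closure of $\rho(\Gamma)$. Compact open subgroups
of $H$ are commensurable, so $\mathbf D$ is normalized by the image of $H$.
By $(*)$, it is normalized by $\rho(G'^+)$. Its inverse image $D$ in $G'$
is thus normalized by $G'^+$, and projects nontrivially to each factor. The
subgroup $D\cap G_i$ contains $[D,G_i^+]\neq\{1\}$, so it contains $G_i^+$
by Tits's theorem. Therefore the Zariski closure of $\rho(\Gamma)$ contains
$\rho(G'^+)$. As $G'^+$ is perfect, the same holds for
$\rho([\Gamma,\Gamma])$.

In particular $\Gamma$ is Zariski dense in each $\bG_i$, and Pink's theorem
applies. By the previous paragraph, for all $j$ and $m$, the Zariski
closure of the image of $\bM_j(E_j)$ in $\bR_j^{(m)}$ contains
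$\prod_{i\in I_j}G_i^+$. Apply Lemma \ref{open} over $E_j$ to the action of
$\big(\prod_{i\in I_j}\Res_{k_i/E_j}\bP_i\big)\times\bM_j$ on $\bR_j$. Its
hypothesis holds at every point, because $G_i=P_igG_i^+$ for all
$g\in G_i$. So all orbits of $\bM_j(E_j)$ on
$\prod_{i\in I_j}P_i\backslash G_i$ are open. Hence any open subgroup of
$\prod\bM_j(E_j)$ has only open orbits on $P\backslash G$. So does
$\Gamma$, and so does $H$.
\end{proof}

\subsection{}
We can now prove Theorem \ref{B}.

\begin{theo}\label{exist}
Let $H$ be a closed subgroup with finitely many open double cosets, whose
union is dense. There are a set $F$ of representatives of the open double
cosets and a compact set $\Om$ such that $G=\Om\La FH$.
\end{theo}

\begin{proof}
Suppose first that all double cosets are open, and let $F$ represent them.
The compact set $\Om_0$ of \S\ref{notation} lies in $P_0FH$ for some compact
$P_0\subset P$. Also $\La^+P_0\subset P_1\La^+$ for some compact
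$P_1\subset P$. Thus $G=\Om_0P_1\La^+FH$. This covers the case $P=G$, and we
proceed by induction on the semisimple $k$-rank.

If some double coset is not open, Propositions \ref{line} and \ref{proj}
provide $Q=LU$, $V$, $x$ and $Y$. By compactness, $\PP(V)=F_0C$ for a finite
set $F_0\subset G$ and a compact open set $C\subset Y$. Let $G_C$ be the set
of all $g$ such that $PgH$ is open and $gx\in C$. It is dense in the open set
$\{g\mid gx\in C\}$, so
\begin{equation}\label{generic}
G=F_0JG_C .
\end{equation}
The set $G_C$ meets finitely many $(Q,H)$-double cosets, all of them open.
Let $Qg_1H$ be one of them, with $g_1\in G_C$, and let $H_1$ be the
projection of $Q\cap g_1Hg_1^{-1}$ to $L$.

The group $Q\cap g_1Hg_1^{-1}$ fixes $g_1x\in Y$. By {\bf S1} its projection
to $L$ is therefore proper, so $H_1$ is closed. (If $H$ is algebraic, so is
$H_1$.) The map $l\mapsto lg_1$ induces a bijection from the
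$(P\cap L,H_1)$-double cosets of $L$ to the double cosets contained in
$Qg_1H$. Since $Q\times H\to Qg_1H$ is open, this bijection preserves
openness and density of unions. By induction,
\[
L=\Om_1\La F_1H_1,
\]
with $\Om_1\subset L$ compact and $F_1$ representing the open double cosets
of $L$.

Apply Proposition \ref{slice} to the compact set $C_1=\Om_1^{-1}C\subset Y$.
We get a compact set $C'$ and, for each $f\in F_1$, an element $u_f\in U$
such that the point $y_f=u_ffg_1x$ has the property stated there.

Let $g\in G_C\cap Qg_1H$. As $U$ is normal in $Q$, we can write
\[
g=\omega\,a\,u\,u_ffg_1\,h,\qquad
\omega\in\Om_1,\ a\in\La,\ u\in U,\ f\in F_1,\ h\in H .
\]
Then $auy_f=\omega^{-1}gx\in C_1$, hence $ay_f\in C'$. The element
$aua^{-1}$ of $U$ thus sends a point of $C'$ into $C_1$. By {\bf S1} it lies
in a compact set $U_1$ independent of $g$. Therefore
\[
G_C\cap Qg_1H\subset\bigcup_{f\in F_1}\Om_1U_1\La\,u_ffg_1H .
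\]
As $f$ and $Qg_1H$ vary, the elements $u_ffg_1$ lie in distinct open double
cosets. Complete them to a set of representatives and use \eqref{generic}.
\end{proof}

\begin{coro}\label{chamber}
Let $H$ be closed, with $P\backslash G/H$ finite, and let $F$ be any set of
representatives of the double cosets. Then $G=\Om\La^+FH$ for some compact
$\Om$.
\end{coro}

\begin{proof}
By \S\ref{cosets}, Theorem \ref{exist} applies. Since $\La$ is the union of
the $W$-conjugates of $\La^+$, we get $G=\Om'\La^+F'H$ with $\Om'$ compact
and $F'$ finite. Each element of $F'$ lies in $pFH$ for some $p\in P$, and
the elements $apa^{-1}$ with $a\in\La^+$ stay in a compact set.
\end{proof}

\section{Finiteness of the set of double cosets}

We prove that (ii) implies (iii) in Theorem \ref{A}. The idea of reducing
such a statement to rank one is due to Matsuki \cite{Matsuki}; see \cite{KS}
for real groups.

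\subsection{}
We start with trees.

\begin{lemm}\label{tree}
Let a group $\Gamma$ act on a locally finite tree $T$. Assume that its
orbits on $\partial T$ are locally closed, and that finitely many open orbits
have dense union. Then $\Gamma$ has finitely many orbits on $\partial T$.
\end{lemm}

\begin{proof}
Fix a vertex $o$. Let $\mathcal L\subset\partial T$ be the set of
accumulation points of $\Gamma o$; it is closed and $\Gamma$-stable. Recall
that if $h_no\to\zeta$ and $h_n^{-1}o\to\zeta'$, then $h_n\eta\to\zeta$ for
every end $\eta\neq\zeta'$. So for each $\zeta\in\mathcal L$ there is an end
$\zeta'$ such that $\zeta\in\overline{\Gamma\eta}$ for all
$\eta\neq\zeta'$.

Among the six pairs formed by four points of $\mathcal L$, at most four have
the form $\{\zeta,\zeta'\}$. For any other pair, the two orbits have the same
closure. Being locally closed, they coincide. Thus $\mathcal L$ contains at
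most three orbits.

Any $\xi\in\partial T$ is a limit of points $h_n\eta$, with $\eta$ in one of
the given open orbits. If $h_no$ is bounded, the $h_n^{-1}$ are
equicontinuous on $\partial T$. Then $h_n^{-1}\xi\to\eta$, so
$\xi\in\Gamma\eta$. Otherwise we may assume that $h_no\to\zeta$ and
$h_n^{-1}o\to\zeta'$. Then either $\xi=\zeta$ or $\eta=\zeta'$, and in both
cases $\xi\in\mathcal L$.
\end{proof}

\subsection{}
We pass to arbitrary rank.

\begin{prop}\label{finite}
Let $H$ be a closed subgroup whose double cosets are locally closed. If it
satisfies condition {\rm(ii)} of Theorem \ref{A}, then $P\backslash G/H$ is
finite.
\end{prop}

\begin{proof}
Let $s_1\cdots s_r$ be a reduced expression of the longest element $w_0$ of
$W$, and put $P_i=P\cup Ps_iP$. Let $D_0$ be the union of the open double
cosets. For $1\leq i\leq r$, let $D_i$ be the set of $g\in G$ such that
$\{p\in P_i\mid pg\in D_{i-1}\}$ is comeagre in $P_i$. It is stable under
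$P_i\times H$ and contained in $P_iD_{i-1}$.

We show by induction that $D_i$ is a finite union of double cosets. It is a
finite union of sets $P_igH$. The double cosets in such a set correspond to
the orbits of $P_i\cap gHg^{-1}$ on $P\backslash P_i$. This space is the
boundary of the Bruhat--Tits tree of the Levi quotient of $P_i$. The orbits
are locally closed, so each is either open or nowhere dense. Those coming
from $D_{i-1}$ are finite in number and have dense union. Lemma \ref{tree}
therefore applies.

It remains to see that $D_r=G$. The product map sends the dense open subset
$\prod Ps_iP$ of $\prod P_i$ onto $Pw_0P$. It is open on this subset, being
equivariant for the outer actions of $P\times P$. So, for any $g\in G$, we
have $p_1\cdots p_rg\in D_0$ for all $(p_1,\dots,p_r)$ in a dense open set.
By the Kuratowski--Ulam theorem, $p_2\cdots p_rg\in D_1$ for all
$(p_2,\dots,p_r)$ in a comeagre set. After $r$ such steps we get $g\in D_r$.
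\end{proof}

\section{The converse}

In \S\S\ref{sec-val}--\ref{sec-fin} we assume that $G=\Om\La FH$, with $\Om$
compact and $F$ finite, and that $H$ comes from a smooth connected group
$\bH$. We may assume $P\neq G$. The group $\bB=\bP\times\bH$ acts on $\bG$,
and the orbits of $B$ are the double cosets. Fix $\tau\in\La$ with
$d(\tau)>0$.

\subsection{}\label{sec-val}
We attach an approximate valuation of $\Kk(G)$ to each $g\in G$, in the
spirit of \cite{LV}. For $\varphi\in\Oo(G)$, put
$\|\varphi\|_g=\sup_{j\in J}|\varphi(jg)|$. For $\phi\in\Kk(G)^\times$, fix a
presentation $\phi=\varphi_1/\varphi_2$ and put
\[
v_\phi(g)=\log_q\big(\|\varphi_2\|_g/\|\varphi_1\|_g\big).
\]

\begin{lemm}\label{val}
Assume that $\phi$ is right $H$-invariant.
\begin{itemize}
\item[(i)] For compact $\Sigma\subset G$, the difference
$v_\phi(\omega gh)-v_\phi(g)$ is bounded for $\omega\in\Sigma$, $g\in G$ and
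$h\in H$.
\item[(ii)] Fix $g$, and let $X_i$ be the set of weights occurring in
$\varphi_i(\cdot\,g)$, for the action by right translation. Then, for
$a\in\La$,
\[
v_\phi(ag)=\min_{\lambda\in X_1}\lambda(a)-\min_{\lambda\in X_2}\lambda(a)
+O(1).
\]
\end{itemize}
\end{lemm}

\begin{proof}
The right translates of $\varphi_1$ and $\varphi_2$ span a finite dimensional
space $V$. Each $\|\cdot\|_\omega$ is a norm on $V$. Only finitely many of
these norms occur for $\omega\in\Sigma$, and they are equivalent. This gives
(i) for $h=1$.

Since $\Oo(G)$ is a domain, compactness gives
$\|\varphi\varphi'\|_1\asymp\|\varphi\|_1\|\varphi'\|_1$ on $V\times V$.
Apply this to both sides of the identity
$\varphi_1(\cdot\,gh)\varphi_2(\cdot\,g)
=\varphi_1(\cdot\,g)\varphi_2(\cdot\,gh)$ to complete the proof of (i).
Finally, (ii) follows from \eqref{norm}.
\end{proof}

\subsection{}
The next proof adapts an argument of Akhiezer \cite{Akh} on
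compactifications of non spherical spaces.

\begin{prop}\label{dense}
The union of the open double cosets is dense in $G$.
\end{prop}

\begin{proof}
We claim that every $B$-invariant $\phi=\varphi_1/\varphi_2$ in $\Kk(G)$ is
constant. If not, it takes infinitely many values $c=\phi(g)$ at points where
$\varphi_2(g)\neq0$. Fix one of them, and write
$\phi-c=(\varphi_1-c\varphi_2)/\varphi_2$. We have
\[
J\tau^ng\subset P\cdot\tau^{-n}(J\cap\bar N)\tau^n\cdot g,
\]
and the middle factor shrinks to $1$. So
$|\varphi_1-c\varphi_2|\leq\varepsilon_n|\varphi_2|$ on $J\tau^ng$, with
$\varepsilon_n\to0$. That is, $v_{\phi-c}(\tau^ng)\to+\infty$.

By Lemma \ref{val}(i), there is $f\in F$ such that $v_{\phi-c}$ is unbounded
above on $\La f$. By Lemma \ref{val}(ii), some weight $\lambda$ occurs in
$\varphi_2(\cdot\,f)$ but not in $(\varphi_1-c\varphi_2)(\cdot\,f)$. The pair
$(f,\lambda)$ determines $c$, and there are finitely many such pairs. This
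contradiction proves the claim.

By Rosenlicht's theorem \cite{Ros}, $\bB^{(m)}$ has a dense open orbit
$\mathbf O_m$ in $\bG^{(m)}$ for each $m$. The sets $\mathbf O_m(k)$ are open
and dense in $G$, so their intersection is dense. If $g$ lies in it, then
$PgH$ is Zariski dense in every $\bG^{(m)}$. It is then open by Lemma
\ref{open}.
\end{proof}

\subsection{}\label{sec-fin}
Consider the $k$-characters $\chi$ of $\bP$ for which some
$\phi\in\Kk(G)^\times$ satisfies $\phi(p\cdot h)=\chi(p)\phi$ for all
$p\in P$ and $h\in H$. They form a lattice. Choose a basis
$\chi_1,\dots,\chi_r$ of it and corresponding functions
$\phi_1,\dots,\phi_r$. Define
\[
\mu=(v_{\phi_1},\dots,v_{\phi_r}):G\to\mathbb R^r,\qquad
\theta=(\chi_1,\dots,\chi_r):\fa\to\mathbb R^r .
\]
For $z\in Z$ we write $\theta(z)$ instead of $\theta(\nu(z))$.

\begin{lemm}\label{torus}
Every open double coset contains an element $g$ such that the span of
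$\La\cap gHg^{-1}$ in $\fa$ contains $\ker\theta$.
\end{lemm}

\begin{proof}
Let $\bB_g$ be the stabilizer of $g$, and $\mathbf T$ a maximal $k$-torus of
the smooth group $\bB_g^\natural$. The projection to $\bP$ of the split part
of $\mathbf T$ is $P$-conjugate to a subtorus of $\bS$. Changing $g$ in its
double coset, we may assume that it lies in $\bS$. The values at $\varpi$ of
its cocharacters then belong to $\La\cap gHg^{-1}$.

Let $\chi$ be a $k$-character of $\bP$ orthogonal to $\La\cap gHg^{-1}$, and
view it as a character of $\bB$. It is trivial on the split part of
$\mathbf T$, hence on $\mathbf T$, hence on the neutral component of
$\bB_g^\natural$. So some positive power of $\chi$ is trivial on
$\bB_g(k_s)$. As $PgH$ is open, Lemma \ref{open}(ii) shows that this power is
a combination of the $\chi_i$. Thus $\chi$ vanishes on $\ker\theta$.
\end{proof}

\begin{lemm}\label{deep}
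Let $PgH$ be open and $\Sigma\subset G$ be compact. There are a compact set
$Z_\Sigma\subset Z$ and a number $R$ such that, whenever $d(z)\geq R$:
\begin{itemize}
\item[(i)] $\Sigma Kzg\subset KZ_\Sigma zgH$;
\item[(ii)] $Jzg\subset PgH$, and $J\kappa zg$ meets $PgH$ for every
$\kappa\in K$.
\end{itemize}
Moreover, for each $c$, the difference $\mu(x)-\theta(z)$ is bounded for
$d(z)\geq c$ and $x\in KzgH$.
\end{lemm}

\begin{proof}
Let $P_0$ be a compact open subgroup of $P$ and $C\subset\bar N$ a compact
set. Since $P_0gH$ is a neighbourhood of $g$, we have
\begin{equation}\label{absorb}
Czg=z(z^{-1}Cz)g\subset zP_0gH
\end{equation}
when $d(z)$ is large enough. For (i), write $\Sigma K\subset KZ_\Sigma C$ by
the Iwasawa decomposition. Choose $P_0$ so small that
$z'P_0z'^{-1}\subset K$ for all $z'\in Z_\Sigma z$ with $d(z)\geq0$, and
apply \eqref{absorb}.

Taking $C=J\cap\bar N$ gives $Jzg\subset(J\cap P)zP_0gH$. Taking $C$ so large
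that $PC$ meets each of the finitely many cosets $J\kappa$ gives the rest of
(ii).

On the open set $PgH$ we have $|\phi_i(pgh)|=c_i|\chi_i(p)|$ for a constant
$c_i>0$. Also $|\chi_i|=1$ on compact subgroups of $P$. So $|\phi_i|$ is
equal to $c_i|\chi_i(z)|$ on $Jzg$ when $d(z)\geq R$, and
$\mu(zg)-\theta(z)$ is then constant. The last assertion follows from Lemma
\ref{val}(i), after multiplying $z$ by a fixed power of $\tau$.
\end{proof}

\begin{prop}\label{fewopen}
There are finitely many open double cosets.
\end{prop}

\begin{proof}
By Lemma \ref{val}(ii), we can cover $\fa$ by finitely many convex cones, say
$M_0$ of them, on each of which all the maps $a\mapsto\mu(af)$, $f\in F$, are
linear up to a bounded error. Suppose that $g_1,\dots,g_M$ lie in distinct
open double cosets, with $M>M_0|F|$. Choose them as in Lemma \ref{torus}.

Let $\Sigma$ be a compact set containing $\Om$, $\Om^{-1}$ and all elements
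of $\La$ of length at most $2\delta+1$. Choose $Z_\Sigma$ and $R$ for which
Lemma \ref{deep} holds at all the $g_i$, and set
\[
\Rr_i=\bigcup_{d(z)\geq R}Kzg_iH .
\]
These sets are pairwise disjoint. Indeed, by Lemma \ref{deep}(ii), if
$x\in\Rr_i$ then some coset $J\kappa x$ with $\kappa\in K$ is contained in
$Pg_iH$, and every such coset meets $Pg_iH$.

Let $n$ be a large integer. The terms $O(1)$ below are bounded independently
of $n$ and of the index $l$. For each $i$, write
$\tau^ng_i\in\Om a_if_iH$ with $a_i\in\La$ and $f_i\in F$. Then
$\mu(a_if_i)=\theta(\tau^n)+O(1)$. There are two indices $i\neq j$ such that
$f_i=f_j$ and $a_i,a_j$ lie in the same cone. Therefore
$\mu(af_i)=\theta(\tau^n)+O(1)$ for every $a\in\La$ within $\delta$ of
$[a_i,a_j]$. Following this segment, we obtain a sequence $x_0,\dots,x_t$
with
\[
x_0=\tau^ng_i,\qquad x_t=\tau^ng_j,\qquad x_{l+1}\in\Sigma x_lH,\qquad
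\mu(x_l)=\theta(\tau^n)+O(1).
\]

We show by induction that $x_l\in\Rr_i$. This is clear for $l=0$. If
$x_l\in\Rr_i$, Lemma \ref{deep}(i) gives $x_{l+1}\in Kz'g_iH$ with
$d(z')\geq R-O(1)$. By the last assertion of that lemma,
$\theta(z')=\theta(\tau^n)+O(1)$. So $\nu(z')-n\tau$ is at bounded distance
from $\ker\theta$. By Lemma \ref{torus}, there is
$b\in\La\cap g_iHg_i^{-1}$ such that $\nu(z'b)=n\tau+O(1)$. Now
$Kz'g_iH=Kz'bg_iH$, and $d(z'b)\geq R$ because $n$ is large. Thus
$x_{l+1}\in\Rr_i$.

We conclude that $\tau^ng_j\in\Rr_i\cap\Rr_j$, which is impossible.
\end{proof}

\subsection{}\label{end}
We complete the proof of Theorem \ref{A}. By \S\ref{cosets}, (iii) implies
(ii). By Theorem \ref{exist}, (ii) implies (i). Assume (i), and let $H_0$ be a
subgroup of finite index in $H$ coming from a smooth connected group.
Enlarging $F$, we see that $H_0$ satisfies (i). It satisfies (ii) by
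Propositions \ref{dense} and \ref{fewopen}, and then (iii) by Proposition
\ref{finite}. Hence $H$ satisfies (iii).

\section{Symmetric spaces and examples}

\subsection{}
Over open orbits, the compact set $\Om$ can be replaced by $K$. For a
parabolic subgroup $Q=LU\supset P$ with $L\supset S$, let $\La_Q^+$ be the
set of elements of $\La^+$ which are central in $L$.

\begin{lemm}\label{exact}
Let $H$ be closed, $QgH$ open and $\Om$ compact. Then
$\Om\La_Q^+g\subset K\La^+FH$ for some finite set $F$.
\end{lemm}

\begin{proof}
We use descending induction on $Q$. By the Iwasawa decomposition, we may
assume that $\Om=K\bar ul$ with $\bar u\in\bar U$ and $l\in L$. Choose an
open subgroup $Q_0$ of $Q$ such that $aQ_0a^{-1}\subset K$ for all
$a\in\La_Q^+$. The set $Q_0lgH$ is a neighbourhood of $lg$. So there is $R$
such that, if $a\in\La_Q^+$ and $\alpha(a)\geq R$ for all simple roots
$\alpha$ occurring in $U$, then
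\[
\bar ulag=a(a^{-1}\bar ua)lg\in aQ_0lgH\subset KalgH .
\]
By Gordan's lemma, the remaining elements of $\La_Q^+$ lie in finitely many
sets $a_0\La^+_{Q'}$ with $Q'\supsetneq Q$; there are none if $Q=G$. Each
$Q'gH$ is open, and the induction hypothesis applies to $\Om a_0$.
\end{proof}

\subsection{}\label{sym}
Assume that $\operatorname{char}k\neq2$. Let $\sigma$ be a $k$-involution of
$\bG$ and $\bH$ an open $k$-subgroup of $\bG^\sigma$. By Helminck and Wang
\cite[Lemma 2.4, Corollary 6.16]{HW}, the double cosets have a finite set
$F_0$ of representatives $f$ for which $f^{-1}\bS f$ is $\sigma$-stable.

Let $\La_f$ be the group of $a\in f^{-1}\La f$ such that $\sigma(a)=a^{-1}$.
The $\sigma$-fixed elements of $f^{-1}\La f$ lie in $H$, and together with
$\La_f$ they generate a subgroup of finite index. So Corollary \ref{chamber}
gives
\begin{equation}\label{symm}
G=\bigcup_{f\in F_0}\Om\La_fH
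\end{equation}
with $\Om$ compact. Each $\La_f$ lies in a maximal $(\sigma,k)$-split torus.
Thus \eqref{symm} is the decomposition of \cite{BO}, which in odd residue
characteristic is equivalent to the first main theorem of \cite{DS}.

\begin{proof}[Proof of Theorem \ref{C}]
Any $a\in\La_f$ can be written $g^{-1}a'g$, with $a'\in\La^+$ and $g=wf$,
where $w$ runs through a fixed set of representatives of $W$. Let $Q$ be the
parabolic subgroup attached to $a'$, so that $a'\in\La_Q^+$. As
$\sigma(a)=a^{-1}$, the group $g^{-1}Qg$ is opposite to its image under
$\sigma$. Its Lie algebra and that of $H$ then span the Lie algebra of $G$,
so $QgH$ is open. By \eqref{symm}, $G$ is therefore a finite union of sets
$\Om'\La_Q^+gH$ with $\Om'$ compact and $QgH$ open. We conclude by Lemma
\ref{exact}.
\end{proof}

\subsection{}
Let $k$ be arbitrary again. Suppose that a smooth $k$-subgroup $\bH$ has a
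dense orbit on $\bP\backslash\bG$, and that the scheme theoretic stabilizer
$\bM$ of a rational point of this orbit is connected reductive. The rational
points of the orbit are dense in $P\backslash G$. They split into open
$H$-orbits, indexed by a subset of $H^1(k,\bM)$, which is finite
\cite[III, \S4.3]{Serre}. So $G/H$ has a polar decomposition. Here are two
instances.
\begin{enumerate}
\item $\bG=\Res_{k'/k}\bH_{k'}$, with $\bH$ connected reductive and $k'/k$
separable quadratic. Over $k_s$, the group $\bH$ acts on pairs of parabolic
subgroups of the same self-opposite type, and $\bM$ is a Levi subgroup. In
characteristic $2$, these Galois symmetric spaces are covered by none of
\cite{DS,BO,KK}.
\item $\bH=\mathrm{PGL}_2$, embedded diagonally in $\bG=\mathrm{PGL}_2^3$, in
any characteristic. Here $\bM$ is trivial.
\end{enumerate}

\subsection{}\label{counter}
The following examples show the role of the hypotheses.
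\begin{enumerate}
\item Let $\operatorname{char}k=2$, and let $\bH$ be the diagonal torus of
$\bG=\mathrm{SL}_2$. The variety $\bG/\bH$ is spherical. But $H$ acts on
$\PP^1(k)$ by $x\mapsto t^2x$, and $k^\times/k^{\times2}$ is infinite. By
Theorem \ref{A}, $G/H$ has no polar decomposition.
\item Let $\operatorname{char}k=2$, and let $H=\GL_2(k^2)$ be the image of
the Frobenius endomorphism of $\GL_2$. It has two orbits on $\PP^1(k)$,
namely $\PP^1(k^2)$ and its complement, so $G/H$ has a polar decomposition.
Here $H$ is Zariski dense and the orbit maps have zero differential. This is
why Lemma \ref{open} is needed.
\item Let $\operatorname{char}k=p$, and let $H\subset\mathrm{PGL}_2(k)$ be the
group of translations by the elements $t^p-t$, $t\in k$. Its open orbits on
$\PP^1(k)$ have dense union but are infinite in number. There is no polar
decomposition.
\item Let $H$ be a cocompact lattice in $\mathrm{PGL}_2(k)$. Then $G/H$ has a
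polar decomposition, while $P\backslash G/H$ is uncountable. So the converse
in Theorem \ref{A} does not extend to all closed subgroups.
\end{enumerate}

\end{document}
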